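# A short proof of the universal property of parametrized spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nardin proved that, over an atomic orbital ∞-category $T$, the $T$-linear functors into $D$ are the $T$-right exact functors into the $T$-spectrum objects of $D$. We give a short, complete proof in the same generality. Its main ingredient is an adjunction induced by extension by zero. The unit of this adjunction is the norm map, and its counit is invertible on reduced functors. This replaces the construction of transfers and the verification of identities between transfers and norms.

## 1. Introduction

"Category" means ∞-category. Definitions are recalled in §2.

**Theorem** (Nardin [N, Theorem 7.4]). *Let $T$ be atomic orbital. Let $C$ be a pointed $T$-category with finite $T$-colimits, and let $D$ be a $T$-category with finite $T$-limits. Then $\mathrm{Sp}^T(D)=\mathrm{Sp}(\mathrm{CMon}(D))$ is $T$-stable, and*
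$$\Omega^\infty_*\colon \mathrm{Fun}^{\mathrm{rex}}(C,\mathrm{Sp}^T(D))\longrightarrow \mathrm{Lin}(C,D)$$
*is an equivalence of $T$-categories. Moreover $\mathrm{Sp}^T(D)\simeq\mathrm{Lin}(\underline{\mathcal S}^{\mathrm{fin}}_*,D)$, with $\Omega^\infty$ corresponding to evaluation at $S^0$.*

Taking $T$ to be the orbit category of a finite group $G$, and $D$ to be $G$-spaces, gives the universal property of $G$-spectra [N, Theorem 1.1].

### Previous proofs

For $T=\ast$ the theorem is essentially Lurie's universal property of stabilization [HA, §1.4.2]. Lurie's proof exchanges two variables. As Nardin observed, the same exchange reduces the general case to two statements:

1. The $T$-semiadditive functors $C\to D$ form a $T$-semiadditive $T$-category.
2. Finite pointed $T$-sets form the free pointed $T$-category with finite $T$-coproducts.

The main difficulty is (1). Nardin first proves a criterion for semiadditivity in terms of transfer maps satisfying certain identities. He then constructs transfers on the functor category, leaving the identities to the reader. For (2) he invokes parametrized Kan extensions [N, §5].

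Cnossen, Lenz and Linskens give a detailed treatment, more generally for atomic orbital subcategories. There (1) is [CLL1, Proposition 4.6.13], and it follows a development of the calculus of norm maps. In [CLL2] they prove a much more general universal property of semiadditive completion, using span categories and iterated parametrized Kan extensions.

### What is new

We keep the exchange of variables and replace the proofs of (1) and (2).

Here is the idea for $T=\ast$. Let $F_1,F_2,G\colon C\to D$ take finite coproducts to products. Then
$$
\begin{aligned}
\mathrm{Nat}(F_1\times F_2,\,G)&\simeq \mathrm{Nat}_{X_1,X_2}\big(F_1X_1\times F_2X_2,\ G(X_1\sqcup X_2)\big)\\
&\simeq \mathrm{Nat}_{X_1,X_2}\big(F_1X_1\times F_2X_2,\ GX_1\times GX_2\big)\\
&\simeq \mathrm{Nat}(F_1,G)\times \mathrm{Nat}(F_2,G).
\end{aligned}
$$
The first step uses that $\sqcup$ is left adjoint to the diagonal. The last uses that $X\mapsto(X,0)$ and $X\mapsto (0,X)$ are right adjoint to the projections. So products of such functors are also coproducts.

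Lemma 2 makes this computation work over any $T$. The same lemma shows that *any* $T$-natural equivalence between indexed coproducts and indexed products forces the norm map to be invertible (Corollary 3). Hence the equivalence we construct never has to be compared with the norm. Corollary 3 is a parametrized form of Lack's theorem on non-canonical isomorphisms [L, §2], whose proof also sets one variable equal to zero.

Statement (2) follows from the ordinary fact that an arrow category is a free cocartesian fibration.

The resulting proof needs no transfers, transfer criterion, norm calculus or span categories. It also needs no existence theorem or pointwise formula for parametrized Kan extensions. No result proved in [N] is used. The comparisons with Mackey functors and orthogonal spectra in [N] are separate results that do not enter the Theorem, and we do not treat them.

## 2. Definitions and formal facts

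### $T$-categories

Let $\mathbb F\subset\mathrm{PSh}(T)$ be the category of finite coproducts of representables, called *orbits*. That $T$ is *atomic orbital* means that $\mathbb F$ has pullbacks and that every map in $T$ with a left inverse is an equivalence. Arguing one orbit at a time gives:

> Every map in $\mathbb F$ with a left inverse is the inclusion of a summand.

A *$T$-category* is a functor $C\colon T^{\mathrm{op}}\to\mathrm{Cat}$. We extend it to $\mathbb F^{\mathrm{op}}$ by sending finite coproducts to products, and write $p^*=C(p)$. We write $\mathrm{Fun}_T(C,D)$ for the category of $T$-functors and $\mathrm{Fun}(C,D)$ for the internal hom. Thus
$$\mathrm{Fun}(C,D)(V)=\mathrm{Fun}_{T_{/V}}(C|_V,D|_V).$$
For $V\in\mathbb F$, the category $T_{/V}$ of orbits over $V$ is again atomic orbital, with category of finite sets $\mathbb F_{/V}$. Full $T$-subcategories of $\mathrm{Fun}(C,D)$ are specified by imposing the stated condition over each $T_{/V}$.

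We use the standard description of finite parametrized colimits [S].

- $C$ has *finite $T$-coproducts* if, for all $p$ in $\mathbb F$, the functors $p^*$ have left adjoints $p_!$ satisfying the Beck–Chevalley condition.
- $C$ has *finite $T$-colimits* if, in addition, its fibres have finite colimits preserved by all $p^*$.
- *Finite $T$-products* $p_*$ and *finite $T$-limits* are defined dually.
- $C$ is *pointed* if its fibres have zero objects preserved by all $p^*$.

The $T$-functors preserving finite $T$-coproducts form $\mathrm{Fun}^{\sqcup}$. Those preserving finite $T$-colimits form $\mathrm{Fun}^{\mathrm{rex}}$.

We use the following elementary facts about $T$-categories (see [HA, §7.3.2] and [CLL1, §2]).

**(F1)** A $T$-functor has a $T$-adjoint exactly when it has fibrewise adjoints satisfying the Beck–Chevalley condition. A $T$-adjunction $L\dashv R$ induces $T$-adjunctions
$$(L\circ-)\dashv(R\circ-),\qquad (-\circ R)\dashv(-\circ L).$$

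**(F2)** Right $T$-adjoints preserve limits, and left $T$-adjoints preserve colimits. Finite $T$-products and fibrewise finite (co)limits exist in $\mathrm{Fun}(A,D)$ when they exist in $D$, and are computed pointwise.

### Semiadditive and linear functors

Let $C$ be pointed with finite $T$-coproducts. Take $p\colon U\to V$ and $X\in C(U)$. The diagonal $\Delta\colon U\to U\times_VU$ is a summand inclusion, so $\Delta_!$ is extension by zero. There is a map
$$\mathrm{pr}_1^*X\longrightarrow\Delta_!X \tag{2.1}$$
which is the identity on the diagonal and zero on its complement. Applying $\mathrm{pr}_{2!}$ gives the *collapse map* $\chi_X\colon p^*p_!X\to X$. Collapse maps are stable under base change, since (2.1) is.

Let $D$ have finite $T$-products, and let $G\colon C\to D$ be a $T$-functor. The *norm map*
$$\theta^G_p\colon G(p_!X)\longrightarrow p_*G(X)$$
is the adjoint of $G(\chi_X)$. We call $G$:

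- *reduced* if it sends zero objects to terminal objects;
- *semiadditive* if all $\theta^G_p$ are invertible (taking $U=\emptyset$ shows that $G$ is then reduced);
- *linear* if it is semiadditive and sends fibrewise pushouts to pullbacks.

In the last case we assume that $C$ has finite $T$-colimits and $D$ has finite $T$-limits. We obtain full $T$-subcategories $\mathrm{Lin}(C,D)\subset\mathrm{Fun}^\oplus(C,D)$ of $\mathrm{Fun}(C,D)$. Our $\mathrm{Lin}$ is Nardin's $\underline{\mathrm{Lin}}^T$.

A pointed $T$-category with finite $T$-products and finite $T$-coproducts is *$T$-semiadditive* if its identity functor is semiadditive. It is *$T$-stable* if, in addition, its fibres are stable and its restriction functors are exact.

### Finite $T$-sets, finite $T$-spaces and $T$-spectra

Put $\underline{\mathbb F}(V)=\mathbb F_{/V}$, and let $\underline{\mathbb F}_*(V)$ be its category of pointed objects. Base points are summand inclusions, so the $T$-functor
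$$(-)_+\colon\underline{\mathbb F}\to\underline{\mathbb F}_*,\qquad Z_+=Z\sqcup V,$$
is essentially surjective. A map $Z_+\to Z'_+$ is a map to $Z'$ from a summand of $Z$, which is the description used in [N]. Both $T$-categories have finite $T$-coproducts, given by composing the structure map of $Z$ with $p$, and $(-)_+$ preserves them. We write $S^0=V_+$.

Let $\underline{\mathcal S}^{\mathrm{fin}}_*(V)$ be the closure of $\underline{\mathbb F}_*(V)$ under finite colimits in $\mathrm{PSh}(T_{/V})_*$. On pointed presheaves, $p^*$ and $p_!$ preserve colimits and objects of the form $Z_+$, and Beck–Chevalley holds on these objects. Hence $\underline{\mathcal S}^{\mathrm{fin}}_*$ is a pointed $T$-category with finite $T$-colimits.

For $D$ with finite $T$-limits, put $\mathrm{CMon}(D)=\mathrm{Fun}^\oplus(\underline{\mathbb F}_*,D)$. Let $\mathrm{Sp}(D)(V)$ be the category of reduced excisive functors from ordinary finite pointed spaces to $D(V)$. Finally, put
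$$\mathrm{Sp}^T(D)=\mathrm{Sp}(\mathrm{CMon}(D)),$$
and let $\Omega^\infty\colon \mathrm{Sp}^T(D)\to D$ be evaluation at $(S^0,S^0)$.

### Results quoted from ordinary higher category theory

**(C1)** A pointed category with finite limits is stable if $\Omega$ is an equivalence. If $X$ has finite limits, then $\mathrm{Sp}(X)$ is stable. If $X$ is stable, then $\mathrm{Sp}(X)\to X$ is an equivalence. See [HA, 1.4.2.27, 1.4.2.17, 1.4.2.21].

**(C2)** The target functor $\mathrm{Ar}(B)\to B$ is the free cocartesian fibration on $\mathrm{id}_B$. That is, let $\mathcal E\to B$ be a cocartesian fibration. Restriction to identity arrows identifies the functors $\mathrm{Ar}(B)\to\mathcal E$ over $B$ that preserve cocartesian edges with the sections of $\mathcal E$. This is the dual of [GHN, Theorem 4.5].

**(C3)** Suppose a cocomplete category is generated under colimits by a small full subcategory $A$ of compact projective objects, closed under finite coproducts. Let $A^{\mathrm{fin}}$ be the closure of $A$ under finite colimits. For $Y$ with finite colimits, restriction identifies right exact functors $A^{\mathrm{fin}}\to Y$ with finite-coproduct-preserving functors $A\to Y$. See [HTT, 5.5.8.25, and 5.3.6.2 with its proof].

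These universal properties hold for functor categories as well as for mapping spaces, as one sees by cotensoring the target fibrewise with $[n]$.

### Limits commute with limits

**Lemma 1.** *Let each of $P,Q$ be one of the operations $\mathrm{Sp}(-)$, $\mathrm{Fun}^\oplus(C,-)$, $\mathrm{Lin}(C,-)$, possibly for different $C$.*

*(a) $P(D)$ is closed under finite $T$-products in the ambient functor $T$-category. It is closed under finite $T$-limits if $D$ has them.*

*(b) If $D$ has finite $T$-limits, exchanging variables gives $PQ(D)\simeq QP(D)$.*

*Proof.* In each case $P(D)$ is a full $T$-subcategory of some $\mathrm{Fun}(A,D)$, with $A$ constant in the case of $\mathrm{Sp}$. It is defined by the invertibility of maps
$$F(a)\to\lim_k F(a_k)\qquad\text{or}\qquad F(a)\to p_*F(x).$$
These maps are induced by a family of cones in $A$ that is stable under base change. By (F2), both sides preserve the limits in question as functors of $F$, over the relevant slice. This proves (a).

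Write $Q(D)\subset\mathrm{Fun}(B,D)$. By (a), limits in $Q(D)$ are pointwise. So $PQ(D)$ is the full $T$-subcategory of $\mathrm{Fun}(A\times B,D)$ on those $F$ for which, over every slice, all $F(-,b)$ lie in $P(D)$ and all $F(a,-)$ lie in $Q(D)$. This description is symmetric. ∎

## 3. Extension by zero

In this section $C$ is pointed with finite $T$-coproducts, and $D$ has finite $T$-products.

To study a map $p\colon U\to V$, we replace $T$ by $T_{/V}$, so that $V$ becomes the final object of $\mathbb F$. Regard $U$ as the $T$-groupoid $\mathrm{Map}(-,U)$ and put $C^U=\mathrm{Fun}(U,C)$. Then $C^U(W)=C(U\times W)$. We have $T$-adjunctions
$$p_!\colon C^U\rightleftarrows C\colon p^*,\qquad p^*\colon D\rightleftarrows D^U\colon p_*.$$
Over $W$, these are the adjunctions attached to the projection $q\colon U\times W\to W$. We identify
$$\mathrm{Fun}(C,D)^U=\mathrm{Fun}(U\times C,D)=\mathrm{Fun}(C,D^U).$$

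The functor $\Phi$ below should be read as $\Phi(F)(X)=\prod_{u\in U}F_u(X_u)$.

**Lemma 2.** *There is a $T$-adjunction*
$$\Psi\colon\mathrm{Fun}(C^U,D)\rightleftarrows\mathrm{Fun}(C,D)^U\colon\Phi,\qquad \Psi\dashv\Phi,$$
*with the following properties.*

*(a) As $T$-functors of $F\in\mathrm{Fun}(C,D)^U$ and $G\in\mathrm{Fun}(C,D)$,*
$$\Phi(F)\circ p^*\simeq p_*F,\qquad \Phi(p^*G)\simeq p_*\circ G^U,\qquad \Psi(G\circ p_!)\simeq p^*G.$$

*(b) The counit $\Psi\Phi F\to F$ is invertible if $F$ is reduced.*

*(c) The unit at $G\circ p_!$ is the norm map. That is, under (a) it is the transformation $G\circ p_!\to p_*\circ G^U$ given over $W$ by $\theta^G_q$.*

*Proof.* Consider the evaluation $T$-functor
$$e\colon U\times C^U\to U\times C,\qquad e(u,X)=(u,\gamma_u^*X).$$
Here $u\colon W\to U$, and $\gamma_u\colon W\to U\times W$ is its graph. Since $q\gamma_u=\mathrm{id}$, we have $U\times W=W\sqcup W'$, and $\gamma_u^*$ is the projection $C(W)\times C(W')\to C(W)$.

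The functor $Y\mapsto (Y,0)$ is both left and right adjoint to this projection. It commutes with base change, because restriction preserves zero objects. By (F1) we obtain a $T$-functor $\iota$ with
$$\iota\dashv e\dashv\iota,\qquad e\iota\simeq\mathrm{id}.$$
Write $\iota(u,Y)=(u,j(u,Y))$, so that $j(u,Y)=\gamma_{u!}Y$.

Define $\Psi\dashv\Phi$ as the composite of the following two $T$-adjunctions, with left adjoints on top:
$$\mathrm{Fun}(C^U,D)\ \underset{p_*\circ-}{\overset{p^*\circ-}{\rightleftarrows}}\ \mathrm{Fun}(C^U,D^U)=\mathrm{Fun}(U\times C^U,D)\ \underset{-\circ e}{\overset{-\circ\iota}{\rightleftarrows}}\ \mathrm{Fun}(U\times C,D).$$
Explicitly,
$$\Psi(H)=H\circ j,\qquad \Phi(F)(X)=q_*F(\mathrm{pr}_U,X)\quad\text{for }X\in C(U\times W).$$
The construction commutes with passage to slices. So in (b) and (c) we may assume that $F$ and $G$ are defined over all of $T$.

(a) The first formula holds because $e\circ(\mathrm{id}_U\times p^*)\simeq\mathrm{id}$. The second is immediate from the definition of $\Phi$. Taking left adjoints in $e\circ(\mathrm{id}_U\times p^*)\simeq\mathrm{id}$ gives $(\mathrm{id}_U\times p_!)\circ\iota\simeq\mathrm{id}$. So $p_!\circ j$ is the projection $U\times C\to C$, which gives the third formula.

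(b) Fix $(u,Y)$ over $W$, and put
$$Z=F(\mathrm{pr}_U,\gamma_{u!}Y)\in D(W\sqcup W').$$
The counit at $(u,Y)$ is the projection
$$q_*Z\simeq Z|_W\times (q|_{W'})_*(Z|_{W'})\longrightarrow Z|_W=F(u,Y).$$
Since $F$ is reduced, $Z|_{W'}$ is terminal. The projection is therefore invertible.

(c) Let $X\in C^U(W)$. By the formula for the unit of a composite adjunction, the map $H(X)\to\Phi\Psi H(X)$ is adjoint, under $q^*\dashv q_*$, to $H(\eta)$. Here $\eta$ is the $C^U$-component of the unit of $e\dashv\iota$, taken over $U\times W$ at the point $u=\mathrm{pr}_U$ and the restriction of $X$.

The graph of this $u$ is the diagonal of $q$. Hence $\eta$ is the map (2.1) for $q$, and $p_!\eta=\chi_X$. For $H=G\circ p_!$, the unit is thus the adjoint of $G(\chi_X)$, which is $\theta_q^G$. ∎

**Corollary 3.** *Let $G\colon C\to D$ be reduced.*

*(a) $G$ is semiadditive if and only if, for every $p\colon U\to V$, there exists some equivalence of $T_{/V}$-functors $G\circ p_!\simeq p_*\circ G^U$.*

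*(b) If $D$ is $T$-semiadditive, then $G$ is semiadditive if and only if it preserves finite $T$-coproducts.*

*Proof.* Call $H\colon C^U\to D$ *split* if $H\simeq\Phi F$ for some reduced $F$. By Lemma 2(b) and the triangle identity, the unit is invertible at every split $H$. In particular, $\Psi$ detects equivalences between split functors.

(a) The functor $p_*\circ G^U\simeq\Phi(p^*G)$ is split. So each of the following conditions implies the next, and the last implies the first:

- the unit $G\circ p_!\to p_*\circ G^U$ is invertible;
- there is some equivalence $G\circ p_!\simeq p_*\circ G^U$;
- $G\circ p_!$ is split.

By Lemma 2(c), the first condition holds for all $p$ exactly when $G$ is semiadditive.

(b) Consider the canonical map $\kappa\colon p_!\circ G^U\to G\circ p_!$. Its source is split, since $p_!\simeq p_*$ in $D$.

The component of $\Psi\kappa$ at $(u,Y)$ is the canonical map
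$$q_!G(\gamma_{u!}Y)\to G(q_!\gamma_{u!}Y).$$
It is invertible, because $G$ commutes with the extension by zero $\gamma_{u!}$ and with $q_!\gamma_{u!}\simeq\mathrm{id}$. Hence $\kappa$ is invertible if and only if $G\circ p_!$ is split. Now apply the equivalent conditions in (a). ∎

## 4. Linear functors form a $T$-stable $T$-category

**Proposition 4.** *Let $C$ be pointed with finite $T$-coproducts, and let $D$ have finite $T$-products. Then $\mathrm{Fun}^\oplus(C,D)$ is $T$-semiadditive. If $C$ has finite $T$-colimits and $D$ has finite $T$-limits, then $\mathrm{Lin}(C,D)$ is $T$-stable.*

*Proof.* Let $E$ be either of these two $T$-categories. By Lemma 1 it has finite $T$-products, computed pointwise.

*Pointedness.* The zero section of $C$ is left $T$-adjoint to $C\to\ast$. So (F1) gives, in every fibre of $E$,
$$\mathrm{Map}(\mathrm{const}_\ast,G)\simeq\mathrm{Map}(\ast,G(0))\simeq\ast.$$
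Thus the terminal object is also initial.

*Semiadditivity.* Fix $p\colon U\to V$ and work over $V$. By Lemma 2(b), $\Phi$ identifies $E^U$ with a full $T$-subcategory $E'\subset\mathrm{Fun}(C^U,D)$. By (F1), the adjunction $p_!\dashv p^*$ for $C$ induces a $T$-adjunction
$$(-\circ p^*)\colon\mathrm{Fun}(C^U,D)\rightleftarrows\mathrm{Fun}(C,D)\colon(-\circ p_!).$$
Lemma 2(a) and (c) give $T$-natural equivalences
$$\Phi(F)\circ p^*\simeq p_*F\quad(F\in E^U),\qquad G\circ p_!\simeq\Phi(p^*G)\quad(G\in E).$$
The adjunction therefore restricts to $E'\rightleftarrows E$, where it says that
$$p_*\colon E^U\to E\quad\text{is left $T$-adjoint to}\quad p^*\colon E\to E^U.$$
So $E$ has finite $T$-coproducts, with $p_!\simeq p_*$ as $T_{/V}$-functors for every $p$. By Corollary 3(a) applied to $\mathrm{id}_E$, it is $T$-semiadditive.

*Stability.* Let $E=\mathrm{Lin}(C,D)$. It has finite $T$-limits by Lemma 1. We follow the usual argument from [HA, §1.4.2].

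Fibrewise suspension is a $T$-functor $\Sigma\colon C\to C$. It commutes with fibrewise finite colimits and with the left adjoints $p_!$. If $G$ is linear, then $G\Sigma$ is reduced and excisive, and
$$G\Sigma\, p_!\simeq G\,p_!\,\Sigma^U\simeq p_*(G\Sigma)^U.$$
So $G\Sigma$ is linear by Corollary 3(a).

Applying $G$ to the pushout square defining $\Sigma$ gives $G\simeq\Omega(G\Sigma)$, naturally in $G\in E(V)$. The functor $-\circ\Sigma$ preserves finite limits, so it commutes with $\Omega$. It is therefore inverse to $\Omega$, and $E(V)$ is stable by (C1). The restriction functors preserve finite limits, so they are exact. ∎

## 5. Finite pointed $T$-sets are free

**Proposition 5.** *Let $E$ be pointed with finite $T$-colimits. Restriction and evaluation at $S^0$ are equivalences*
$$\mathrm{Fun}^{\mathrm{rex}}(\underline{\mathcal S}^{\mathrm{fin}}_*,E)\xrightarrow{\ \sim\ }\mathrm{Fun}^\sqcup(\underline{\mathbb F}_*,E)\xrightarrow{\ \sim\ }E.$$

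*Proof.* Equivalences are detected fibrewise. After passing to a slice, we may assume that $T$ has a final object $1$ and consider only the fibres over $1$.

*Step 1: evaluation at $1$ gives $\mathrm{Fun}_T^\sqcup(\underline{\mathbb F},E)\simeq E(1)$.*

Let $\mathcal E\to\mathbb F$ be the cartesian fibration classified by $E$. It is also cocartesian, since the functors $p_!$ exist. The cartesian fibration classified by $\underline{\mathbb F}$ is $\mathrm{Ar}(\mathbb F)\to\mathbb F$. So $\mathrm{Fun}_T^\sqcup(\underline{\mathbb F},E)$ consists of the functors $\mathrm{Ar}(\mathbb F)\to\mathcal E$ over $\mathbb F$ that preserve both cartesian and cocartesian edges.

By (C2), the functors preserving cocartesian edges correspond to sections $s$ of $\mathcal E$, via
$$\bar s(p\colon U\to V)=p_!s(U).$$
If $\bar s$ preserves cartesian edges, then $s$ is a cartesian section, since every map between identity arrows is a pullback square.

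Conversely, let $s$ be a cartesian section. Consider the pullback of $p$ along a map $f$, with base-changed maps $p'$ and $f'$. The edge that $\bar s$ assigns to this square is cartesian exactly when the Beck–Chevalley map
$$p'_!f'^*s(U)\to f^*p_!s(U)$$
is invertible, which it is by hypothesis.

Finally, the cartesian sections form the category $\lim_{\mathbb F^{\mathrm{op}}}E=E(1)$.

*Step 2: restriction along $(-)_+$ gives $\mathrm{Fun}_T^\sqcup(\underline{\mathbb F}_*,E)\simeq\mathrm{Fun}_T^\sqcup(\underline{\mathbb F},E)$.*

The inverse is the passage from unreduced to reduced homology. For $H\in\mathrm{Fun}_T^\sqcup(\underline{\mathbb F},E)$, put
$$\widetilde H(K)=\mathrm{cofib}\big(H(\ast)\to H(K)\big),$$
where $\ast\to K$ is the base point and the cofibre is formed in $\mathrm{Fun}_T(\underline{\mathbb F}_*,E)$.

The natural map $H(Z)\to\widetilde H(Z_+)$ is invertible, since $H(Z\sqcup\ast)\simeq H(Z)\sqcup H(\ast)$. As $(-)_+$ is essentially surjective and preserves finite $T$-coproducts, it follows that $\widetilde H$ preserves them too.

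In the other direction, a pointed object $K$ sits in a natural cofibre sequence $S^0\to K_+\to K$. Objectwise this sequence has the form $S^0\to S^0\vee K\to K$. So every $G\in\mathrm{Fun}_T^\sqcup(\underline{\mathbb F}_*,E)$ satisfies
$$G(K)\simeq\mathrm{cofib}\big(G(S^0)\to G(K_+)\big),$$
naturally in $G$ and $K$. Thus the two constructions are inverse.

*Step 3: extension to finite $T$-spaces.*

The objects $Z_+$ generate $\mathrm{PSh}(T_{/V})_*$ under colimits. They are compact projective, because $\mathrm{Map}(Z_+,-)$ is a finite product of evaluation functors.

Apply the universal property (C3) objectwise on $T^{\mathrm{op}}$. It identifies the fibrewise right exact $T$-functors $H\colon\underline{\mathcal S}^{\mathrm{fin}}_*\to E$ with the $T$-functors $\underline{\mathbb F}_*\to E$ that preserve fibrewise finite coproducts. For such an $H$, the map $p_!H\to Hp_!$ is a transformation between right exact functors. So it is invertible if and only if it is invertible on the objects $Z_+$. This gives the first equivalence. ∎

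## 6. Proof of the Theorem

By (C1) and Lemma 1(a), $\mathrm{Sp}^T(D)$ has stable fibres and exact restriction functors. By Lemma 1(b) it is equivalent to $\mathrm{CMon}(\mathrm{Sp}(D))$, which is $T$-semiadditive by Proposition 4. So $\mathrm{Sp}^T(D)$ is $T$-stable.

In a stable category, pushout squares and pullback squares coincide. Together with Corollary 3(b), this gives
$$\mathrm{Fun}^{\mathrm{rex}}(C,\mathrm{Sp}^T(D))=\mathrm{Lin}\big(C,\mathrm{Sp}(\mathrm{CMon}(D))\big).$$
Put $E=\mathrm{Lin}(C,D)$, which is $T$-stable by Proposition 4. Two applications of Lemma 1(b) identify the right-hand side with $\mathrm{Sp}(\mathrm{CMon}(E))$. These identifications only permute variables, so $\Omega^\infty_*$ becomes the composite of the two evaluations at $S^0$:
$$\mathrm{Sp}(\mathrm{CMon}(E))\longrightarrow\mathrm{CMon}(E)\longrightarrow E.$$

By Corollary 3(b), $\mathrm{CMon}(E)=\mathrm{Fun}^\sqcup(\underline{\mathbb F}_*,E)$. So the second arrow is an equivalence by Proposition 5. In particular $\mathrm{CMon}(E)$ has stable fibres, so the first arrow is an equivalence by (C1). Hence $\Omega^\infty_*$ is an equivalence of $T$-categories.

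Finally, take $C=\underline{\mathcal S}^{\mathrm{fin}}_*$ and apply Proposition 5 to $\mathrm{Sp}^T(D)$. We obtain equivalences
$$\mathrm{Sp}^T(D)\xleftarrow[\ \sim\ ]{\ \mathrm{ev}_{S^0}\ }\mathrm{Fun}^{\mathrm{rex}}(\underline{\mathcal S}^{\mathrm{fin}}_*,\mathrm{Sp}^T(D))\xrightarrow[\ \sim\ ]{\ \Omega^\infty_*\ }\mathrm{Lin}(\underline{\mathcal S}^{\mathrm{fin}}_*,D).$$
Since $\mathrm{ev}_{S^0}\circ\Omega^\infty_*=\Omega^\infty\circ\mathrm{ev}_{S^0}$, they carry $\Omega^\infty$ to evaluation at $S^0$. ∎
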